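\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Sharp interface limit and phase selection for the invariant measure of the stochastic Allen--Cahn equation with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the joint small-noise and large-volume limit of the invariant measure of the stochastic Allen--Cahn equation on $(-L,L)$ with boundary values $\pm1$ and multiplicative space-time white noise. The noise coefficient is any Lipschitz function of the solution that is bounded away from zero, so no Gibbs formula is available. From the critical length $L_c=\frac1{2\sqrt2}\log\frac1\epsilon$ onwards, we show that the measure concentrates near translates of the standing wave, and we find the law of the interface explicitly. This law is tilted by a coefficient $b$, which is linear in the square of the noise coefficient and vanishes for additive noise. If $b\ne0$, the noise selects one of the two phases although the wells are equally deep, and the interface is pinned at distance $L_c+O(1)$ from one endpoint, with log-Gamma fluctuations. This holds with no upper restriction on $L$. The case $b=0$ is treated for lengths up to a small power of $1/\epsilon$. In that range we also obtain, for every $b$, precise large deviations for the position of the interface.
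\vskip8pt
\noindent{\bf MSC2020 subject classifications:} Primary 60H15, 60F10; secondary 35R60, 60K35, 82C24.
\end{abstract}

\tableofcontents

\section{Introduction}
We are concerned with the It\^o equation
\begin{equation}\label{ACE}
\begin{cases}
\partial_tu=\Delta u+f(u)+\epsilon^{1/2}g(u)\,\partial_tW, & x\in(-L,L),\\
u(t,\pm L)=\pm1,
\end{cases}
\end{equation}
where $f(s)=s-s^3$ and $\partial_tW$ is space-time white noise. The following hypothesis is in force throughout.

\begin{condition}\label{ass}
The function $g:\R\to\R$ is globally Lipschitz and $\inf g>0$.
\end{condition}

In particular, $g$ may grow linearly. Subtracting $x/L$ gives an equation with zero boundary values. By \cite[Theorems 5.5 and 6.2]{Ce}, it has a unique global mild solution and an invariant measure. We write $\mu_{\epsilon,L}$ for the corresponding invariant measure of \eqref{ACE}. It is unique (see the discussion in \cite{BFZ1}), although we shall not use this. Our aim is to describe $\mu_{\epsilon,L}$ when $\epsilon\to0$ and $L\to\infty$ together.

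For fixed $L$, the small-noise behaviour of invariant measures of reaction--diffusion equations was studied by Sowers \cite{So} and by Cerrai and R\"ockner \cite{CR}. Bai, Feng and Zhao \cite{BFZ1} proved a large deviation principle (LDP) for \eqref{ACE} when $g$ has strictly sublinear growth, and they reached linear growth in \cite{BFZ2}. Their LDP implies that $\mu_{\epsilon,L}$ concentrates at the unique minimiser $m_L$ of the Ginzburg--Landau energy, whatever $g$ is. This minimiser is odd, so the interface sits at the centre.

For growing $L$, the problem is well understood when $g$ is constant. Bertini, Brassesco and Butt\`a \cite{BBB1} found a nontrivial law for the interface at the critical logarithmic length. Weber \cite{We} treated polynomial lengths. Otto, Weber and Westdickenberg \cite{OWW} showed that the interface is uniformly distributed up to exponential lengths, and Bertini, Butt\`a and Di Ges\`u \cite{BBG} studied the regime of several interfaces. These works rest on the density of the invariant measure with respect to a Gaussian measure. As pointed out in \cite{BFZ1}, they are therefore confined to additive noise. We know of no earlier result on this limit for multiplicative noise.

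More is known about the motion of a single interface over finite rescaled time. It was derived by Funaki \cite{Fu} and by Brassesco, De Masi and Presutti \cite{BDP}; see also \cite{XZZ}, and \cite{BBB2} for the repulsion by a boundary. Noise-induced drifts appear in \cite{Fu} for a space-dependent amplitude, in \cite{BB} for a non-symmetric potential, and in \cite{HH,EFHP} for travelling fronts with multiplicative noise. That state-dependent noise can change the relative stability of two states is an old observation of Landauer \cite{La}.

To describe our result, let $m(x)=\tanh(x/\sqrt2)$ be the standing wave. Let $p_t(x,y)$ be the kernel of $e^{-tA}$ on $\R$, where $A=-\Delta+3m^2-1$. With $c_0=\int m'^2=2\sqrt2/3$, define
\begin{equation}\label{coef}
\sigma^2=\frac1{c_0^2}\int_\R g(m)^2m'^2,\qquad
b=\frac3{c_0}\int_\R\mathcal K\,g(m)^2,\qquad
\mathcal K(y)=\int_0^\infty\!\!\int_\R m(x)m'(x)p_t(x,y)^2\,dx\,dt .
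\end{equation}
The kernel $\mathcal K$ is odd, and positive on $(0,\infty)$. Put $L_c=\frac1{2\sqrt2}\log\frac1\epsilon$. Let $X=X(u)$ be the largest zero of $u$ if $b\ge0$, and the smallest zero if $b<0$. Theorem \ref{main} states that, for $L\ge L_c-O(1)$, a typical sample of $\mu_{\epsilon,L}$ is close to $m(\cdot-X)$ and the law of $X$ is close to the probability measure
\begin{equation}\label{pi}
\pi_{\epsilon,L}(dz)\ \propto\ \exp\Big\{\frac{2b}{\sigma^2}\,z-\frac{24}{\sigma^2}\,e^{-2\sqrt2(L-L_c)}\cosh(2\sqrt2\,z)\Big\}\,dz,\qquad |z|\le L .
\end{equation}
If $b\ne0$, the error is bounded by a power of $\epsilon$, \emph{uniformly in $L$}.

For constant $g$ we have $b=0$, and \eqref{pi} reproduces the laws of \cite{BBB1,We}. For other $g$ the picture is in general different. For instance, $b>0$ as soon as $g(s)\ge g(-s)$ on $[0,1]$ with strict inequality somewhere, however small the asymmetry. If $b>0$ and $L-L_c\to\infty$, the phase $-1$ fills the interval up to a layer of width $L_c+O(1)$ at the right endpoint, and
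\[
\frac{12}{\sigma^2\epsilon}\,e^{-2\sqrt2(L-X)}\ \text{ converges in law to a Gamma variable of shape }\ \frac b{\sqrt2\,\sigma^2}.
\]
The interface is thus neither at the centre, as for fixed $L$, nor uniformly distributed, as for additive noise. The cause is a drift $\epsilon b$ of the interface. It is invisible at the Freidlin--Wentzell scale, but it has the same order as the diffusion coefficient $\epsilon\sigma^2$, and so it shapes the stationary law.

The proof has three steps, none of which uses a density or a quasi-potential. First, we compute the mean and variance of the displacement of an interface over a short time window, including its interaction with the boundary. We use a discrete-time scheme in the spirit of \cite{BDP} and boundary-corrected profiles as in \cite{CP}. Stein's method for stationary laws (see \cite{BD}) then identifies the occupation measure of the interface.

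Second, we trap the stationary solution between an upper and a lower solution, each with a single interface. The two interfaces are ordered and have nearly the same occupation measure, so they nearly coincide at a typical time. This gives both the shape of the stationary solution and the law of its interface, without any analysis of the annihilation of extra interfaces.

Third, on very long intervals, droplets of the losing phase do nucleate. We show that a block of the winning phase expands whatever surrounds it, and compare with oriented percolation following the block method of \cite{Du}. This reduces the problem to a window next to one endpoint.

We point out the limits of the result. The coefficient $g$ does not depend on $x$, and we do not treat $L-L_c\to-\infty$. When $b=0$, which includes all even $g$, we reach only lengths up to a small power of $1/\epsilon$. The same restriction applies to the large deviation estimates.

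\section{Estimates for dynamics}
Fix $R>0$. The constants $C,c>0$ depend only on $g$ and $R$, and $\epsilon$ is always small in terms of these. We set $\nu=\sqrt2$, $\gamma=10^{-5}$, $\kappa=10^{-4}$ and
\[
\ell=\epsilon^{-2\gamma},\qquad T=\epsilon^{-1/100},\qquad V=T^2\epsilon^{1/2},\qquad \eta_j=\epsilon^{1/2-j\kappa}\quad(1\le j\le5).
\]
These exponents are not optimised. An event is \emph{negligible} if its probability is at most $C\exp(-c\epsilon^{-2\kappa})$. A union of $\exp(\epsilon^{-\kappa})$ negligible events is negligible. The supremum norm is denoted by $\|\cdot\|$.

The noise is defined on $\R\times\R$. A \emph{solution} on a rectangle $[t_0,t_1]\times I$, where $I=[a_-,a_+]$, is a continuous adapted field that satisfies the first line of \eqref{ACE} in the interior, in the sense of distributions. Its boundary values are arbitrary. By approximation, it may be tested against any $\phi\in C^2(I)$ vanishing at $a_\pm$, which produces the boundary term $-[u\phi']_{a_-}^{a_+}$. The endpoint $a_\pm$ is a \emph{wall} if $u(t,a_\pm)=\pm1$ for all $t$.

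Given smooth deterministic boundary values and a compatible continuous initial value, there is a unique solution, again by \cite{Ce}. It is a function of the initial value and of the noise in the rectangle. We shall use the symmetries $u(x)\mapsto u(-x)$ and $u\mapsto-u$; the second replaces $g$ by $g(-\cdot)$.

We need the comparison principle of \cite{DP} with random boundary values.

\begin{lemma}\label{comp}
Let $u_1,u_2$ be solutions on $[t_0,t_1]\times I$. Almost surely, for every $t$, if $u_1\le u_2$ on the parabolic boundary of $[t_0,t]\times I$, then $u_1\le u_2$ on this rectangle.
\end{lemma}
\begin{proof}
Let $D=u_2-u_1$ and work on the event $D(t_0)\ge0$. Stop when $D$ becomes negative at an endpoint, or when $\|u_1\|+\|u_2\|$ exceeds a given level. Up to this time,
\[
\partial_tD=\Delta D+\alpha_1D+\alpha_2D\,\partial_tW,
\]
with bounded predictable coefficients and bounded nonnegative initial and boundary values. Afterwards we freeze the boundary values and put $\alpha_1=\alpha_2=0$.

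Fix a smooth $\chi\ge0$ supported in $[0,1]$ with $\int y\chi(y)\,dy=1$. Let $D_j$ solve the same linear equation with zero boundary values, with the added source $j^2\sum_\pm\chi(j|x-a_\pm|)D(t,a_\pm)$, and with $W$ replaced by its first $j$ Fourier modes. As in \cite{DP}, It\^o's formula for the squared $L^2$ norm of the negative part, together with Gronwall's inequality, gives $D_j\ge0$. In the mild formulation, the contribution of the source is bounded uniformly in $j$ and converges pointwise to that of the boundary values. Gronwall's inequality with the kernel $(t-s)^{-1/2}$ then gives $D_j\to D$ in $L^2(\Omega\times[t_0,t_1]\times I)$.
\end{proof}

Let $G_t$ be the heat kernel on $\R$. For a bounded predictable field $H$, put
\[
Z_H(t,x)=\int_{-\infty}^t\int_\R e^{-(t-s)}G_{t-s}(x-y)H(s,y)\,W(ds,dy).
\]
If $|H|\le1$, the Burkholder--Davis--Gundy inequality bounds the $L^p(\Omega)$ norm of $Z_H(t,x)$ by $C\sqrt p$, and that of an increment by $C\sqrt p\,(|t-t'|^{1/4}+|x-x'|^{1/2})$. Kolmogorov's criterion therefore gives the standard estimate
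\begin{equation}\label{tail}
\PP\Big(\sup_Q|Z_H|>a\Big)\le Ce^{-ca^2}\qquad\text{for every unit square }Q .
\end{equation}
We write $u^{(n)}$ for $u$ truncated at $\pm n$. By locality of the stochastic integral, $g(u)$ may be replaced by $g(u^{(n)})$ in a rectangle, on the event that $|u|\le n$ there.

\begin{lemma}\label{relax}
Let $u$ be a solution on a rectangle with sides at most $\epsilon^{-5}$. There is a continuous field $Z$ such that, off a negligible event, $|Z|\le\eta_1$ on the rectangle and the following hold on any given subrectangle $[s_0,s_1]\times[y_-,y_+]$ on which $|u|\le32$.
\begin{itemize}
\item[(a)] The function $w=u-Z$ satisfies $|\partial_tw-\Delta w-f(w)|\le C\eta_1$.
\item[(b)] Let $\iota=1$, or let $\iota=-1$ and suppose that $u\le-4/5$ on the subrectangle. Then
\[
u(t,x)-\iota\le C\eta_1+e^{-(t-s_0)}\sup_{[y_-,y_+]}(u(s_0)-\iota)_++C\sum_\pm e^{-|x-y_\pm|}.
\]
The term of an endpoint may be omitted if $u\le\iota$ at that endpoint.
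\end{itemize}
\end{lemma}
\begin{proof}
Take $Z=\sqrt\epsilon Z_H$, where $H=g(u^{(32)})$ on the rectangle and $H=0$ elsewhere. The bound on $Z$ follows from \eqref{tail}. Since $\partial_tw=\Delta w+f(u)+Z$, we get (a). In both cases of (b) we have $f(w)\le-(w-\iota)$ wherever $w\ge\iota$, so (b) follows from the maximum principle for $\partial_t-\Delta+1$.
\end{proof}

The next bound does not depend on the data. It combines the local approach of Moinat and Weber \cite{MW} with a decomposition into levels, as used by Salins \cite{Sa}.

\begin{lemma}\label{apriori}
Let $u$ be a solution on $[t_0,t_1]\times I$, with sides at most $\epsilon^{-5}$. Let $I'$ be the set of points of $I$ at distance at least $\ell$ from every endpoint that is not a wall. Off a negligible event, $|u|\le1+\eta_2$ on $[t_0+\ell,t_1]\times I'$.
\end{lemma}
\begin{proof}
Take $t\ge t_0+2$, and $x\in I$ at distance at least $2$ from the endpoints that are not walls. For $k\ge5$, put $\varrho_k=2-20\cdot2^{-k}$ and
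\[
Q_k=[t-\varrho_k,t]\times([x-\varrho_k,x+\varrho_k]\cap I),\qquad E_k=\Big\{\sup_{Q_k}|u|\le2^k\Big\}.
\]
By continuity, $E_k$ holds for all large $k$. Hence $\PP(E_5^c)\le\sum_{k\ge5}\PP(E_{k+1}\setminus E_k)$.

Let $n=2^k$, and let $Z$ solve $\partial_tZ=\Delta Z-n^2Z+\sqrt\epsilon\,\one_{Q_{k+1}}g(u^{(2n)})\partial_tW$ on $\R$, starting from zero. Since $|g(u^{(2n)})|\le Cn$, parabolic scaling and \eqref{tail} give
\[
\PP\Big(\sup_{Q_{k+1}}|Z|>n/100\Big)\le Cn^3e^{-cn/\epsilon}.
\]
Suppose that this event fails and that $E_{k+1}$ holds. On $Q_{k+1}$, the function $w=u-Z$ is at most $3n$, it is at most $n/2$ at the walls, and
\[
\partial_tw-\Delta w=f(u)+n^2Z\le-n^3/10\qquad\text{wherever }w\ge n/2 .
\]
For $(t',x')\in Q_k$, compare $w$ with $\frac n2+\frac{n^3}{40}\big((t'-s)+(y-x')^2\big)$ on the set $0\le t'-s\le100n^{-2}$, $|y-x'|\le10/n$, $y\in I$. This gives $w(t',x')\le n/2$. The same argument applies to $-w$, so $E_k$ holds. Thus $\PP(E_5^c)\le Ce^{-c/\epsilon}$.

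By a union bound, off a negligible event, $|u|\le32$ at all such points $(t,x)$. It remains to apply Lemma \ref{relax}(b) with $\iota=1$ to $u$ and to $-u$.
\end{proof}

\section{The effective motion of the interface}
\subsection{The linearised operator and the drift coefficient}
The kernel of $e^{-tA}$ is symmetric, $0<p_t(x,y)\le e^tG_t(x-y)$, and $Am'=0$. We use the classical linear stability of the standing wave (see \cite[Section 5.4]{He} and \cite{BDP}): for all bounded $v$,
\begin{equation}\label{gap}
\Big\|e^{-tA}v-c_0^{-1}\Big(\int_\R vm'\Big)m'\Big\|\le Ce^{-ct}\|v\| .
\end{equation}
It follows that $p_t\le C(1+t^{-1/2})$. Since $e^{-tA}m'=m'$, we obtain
\begin{equation}\label{weight}
\int_\R m'(x)p_t(x,y)^2\,dx\le C(1+t^{-1/2})\,m'(y).
\end{equation}
Set $k_t(y)=\int mm'(x)p_t(x,y)^2\,dx$, so that $\mathcal K=\int_0^\infty k_t\,dt$.

\begin{proposition}\label{sign}
We have $\int_\R|k_t|\le C(1+t^{-1/2})e^{-ct}$. The kernel $\mathcal K$ is odd, and positive on $(0,\infty)$. Consequently,
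\[
b=\frac3{c_0}\int_0^\infty\mathcal K(y)\big[g(m(y))^2-g(-m(y))^2\big]\,dy .
\]
In particular, $b=0$ if $g$ is even, and $b>0$ if $g(s)\ge g(-s)$ on $[0,1]$ with strict inequality somewhere.
\end{proposition}
\begin{proof}
Let $P(x,y)=m'(x)m'(y)/c_0$. Since $m$ is odd, $\int mm'(x)P(x,y)^2\,dx=0$. By \eqref{gap}, $\int|p_t-P|(x,y)\,dy\le Ce^{-ct}$. The first claim now follows from $|p_t^2-P^2|\le C(1+t^{-1/2})|p_t-P|$.

The potential of $A$ is even. Hence $p_t(-x,-y)=p_t(x,y)$, and $k_t$ is odd. For $x,y>0$, the difference $p_t(x,y)-p_t(-x,y)$ is the Dirichlet kernel of $A$ on the half-line, which is positive. Therefore
\[
k_t(y)=\int_0^\infty mm'(x)\big[p_t(x,y)^2-p_t(-x,y)^2\big]\,dx>0\qquad(y>0).\qedhere
\]
\end{proof}

\subsection{Profiles adapted to the boundary}
Call $I=[a_-,a_+]$ \emph{admissible} if $2L_c-2R\le|I|\le\ell^{3/2}$. In the rest of this section $I$ is admissible, and $\langle\cdot,\cdot\rangle$ is the product in $L^2(I)$. For $z\in I$, let $m_z=m(\cdot-z)$, $A_z=-\Delta+3m_z^2-1$, and
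\[
d_\pm(z)=|a_\pm-z|,\qquad\delta_\pm=e^{-2\nu d_\pm},\qquad\delta=\delta_++\delta_- .
\]
Note that $\delta_+\delta_-\le C\epsilon^2$. Let $\rho_\pm(x)=\sinh(\nu|x-a_\mp|)/\sinh(\nu|I|)$, and define
\[
M_z=m_z+(1-m_z(a_+))\rho_+-(1+m_z(a_-))\rho_-,\qquad\varphi_z=-\partial_zM_z,\qquad\mathcal R_z=\Delta M_z+f(M_z).
\]
Then $M_z(a_\pm)=\pm1$ and $\varphi_z(a_\pm)=0$. Put $e_z(x)=\sum_\pm e^{-\nu d_\pm}e^{-\nu|x-a_\pm|}$. Since $0\le\rho_\pm\le e^{-\nu|x-a_\pm|}$, we have, on $I$ and for $0\le j\le3$,
\begin{equation}\label{ez}
|\partial_z^j(M_z-m_z)|\le Ce_z,\qquad e_z\le2\min\{\sqrt\delta,\,e^{-\nu|x-z|}\},\qquad e_z\,e^{-\nu|x-z|}\le\delta .
\end{equation}

\begin{lemma}\label{profile}
Let $\delta=\delta(z)\le2\eta_4$. Then
\begin{equation}\label{res}
\|\mathcal R_z\|+\|A_z\varphi_z\|\le C\delta,\qquad\langle\mathcal R_z,\varphi_z\rangle=16(\delta_+-\delta_-)+O(|I|\delta^{3/2}).
\end{equation}
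For $u\in C(I)$, let $F_u(\zeta)=\langle u-M_\zeta,\varphi_\zeta\rangle$. For $|\zeta-z|\le1$,
\begin{equation}\label{Fprime}
F_u'(\zeta)=c_0+O\big(\|u-M_z\|+|I|\delta+|\zeta-z|^2\big).
\end{equation}
If $\|u-M_z\|\le\theta\le\eta_5$, then $F_u$ has a unique zero $z'$ with $|z'-z|\le c$, and $|z'-z|+\|u-M_{z'}\|\le C\theta$.
\end{lemma}
\begin{proof}
The function $w=M_z-m_z$ satisfies $\Delta w=2w$. Hence
\[
\mathcal R_z=3(1-m_z^2)w-3m_zw^2-w^3,\qquad A_z\varphi_z=3(1-m_z^2)\partial_zw .
\]
By \eqref{ez}, we obtain the first bound, and also $\langle\mathcal R_z,\varphi_z\rangle=3\langle(1-m_z^2)m_z',w\rangle+O(|I|\delta^{3/2})$. As $e^{-\nu|I|}\le\delta$,
\[
w=2\delta_+e^{\nu(x-z)}-2\delta_-e^{-\nu(x-z)}+O(\sqrt\delta\,e_z+\delta^{3/2}).
\]
The identity $e^{\nu y}=(1+m(y))/(1-m(y))$ gives
\[
\int_\R(1-m^2)m'e^{\pm\nu y}\,dy=\int_{-1}^1(1\pm s)^2\,ds=\frac83 .
\]
Restricting this integral to $I-z$ changes it by $O(\sqrt\delta)$, which proves \eqref{res}.

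Next, \eqref{ez} and $\int_\R m'm''=0$ give $\langle\varphi_\zeta,\varphi_\zeta\rangle=c_0+O(|I|\delta)$ and $\langle\varphi_\zeta,\partial_\zeta\varphi_\zeta\rangle=O(|I|\delta)$. Now \eqref{Fprime} follows from
\[
F_u'(\zeta)=\langle\varphi_\zeta,\varphi_\zeta\rangle+\langle u-M_\zeta,\partial_\zeta\varphi_\zeta\rangle,\qquad M_z-M_\zeta=(\zeta-z)\varphi_\zeta+O(|\zeta-z|^2).
\]
The last claim follows from \eqref{Fprime} and $|F_u(z)|\le C\theta$.
\end{proof}

We call $z$ \emph{interior} if $\delta(z)\le\eta_4$. We say that $u\in C(I)$ is \emph{centred at $z$} if $z$ is interior, $\|u-M_z\|\le\eta_5$ and $F_u(z)=0$.

The next lemma shows that a wall pushes any solution below a profile $M_z$. The proof uses a moving barrier of the type introduced by Fife and McLeod \cite{FM}.

\begin{lemma}\label{sweep}
There is a point $z_*\in I$ with $\eta_3/2\le\delta_-(z_*)\le\eta_3$ and the following property. Let $u$ be a solution on $[0,1/\epsilon]\times I$ for which $a_-$ is a wall. Off a negligible event, if $|u|\le1+\eta_2$ on this rectangle, then $u(1/\epsilon)\le M_{z_*}+\eta_3/2$.
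\end{lemma}
\begin{proof}
Let $\lambda=\eta_3$, $q(y)=\lambda e^{-\nu y}$ and $U=m-q+\lambda/3$. Let $y_*<0$ solve $q=1+m$. Then $\lambda/2\le e^{2\nu y_*}\le\lambda$, and we put $z_*=a_--y_*$. On $[y_*,\infty)$ we have $q\le\min\{1+m,2\sqrt\lambda\}$, and so
\[
(m-q)''+f(m-q)=-3(1-m^2)q-3mq^2+q^3\le-(1-m^2)q+\lambda^3=-\lambda(1-m)^2+\lambda^3 .
\]
Here we used $q\le1+m$ where $m\le0$, and $q\le\lambda$ where $m>0$. Adding the constant $\lambda/3$, we get
\[
U''+f(U)\le-\lambda\big[(1-m)^2+m^2-\tfrac13\big]+C\lambda^{3/2}\le-\lambda/7 .
\]
Also $0<U'\le1$. Let $z(t)$ move at constant speed from $a_--\log(1/\epsilon)$ to $z_*$ in time $1/\epsilon$. This speed is less than $\lambda/10$. Therefore $\bar w(t,x)=U(x-z(t))$ satisfies $\partial_t\bar w-\Delta\bar w-f(\bar w)\ge\lambda/30$ on the rectangle.

At $a_-$ we have $\bar w\ge U(y_*)=-1+\lambda/3$. At $t=0$ we have $\bar w\ge1+\lambda/4$, and the same holds at $a_+$ because $e^{-\nu d_+(z_*)}\le C\epsilon/\sqrt\lambda$. By Lemma \ref{relax}(a) and the maximum principle, $u\le\bar w+\eta_1$. Finally, $U(\cdot-z_*)\le M_{z_*}+\lambda/3$ because $\rho_-\le e^{-\nu(x-a_-)}$.
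\end{proof}

By symmetry, a wall at $a_+$ gives $u(1/\epsilon)\ge M_{z^*}-\eta_3/2$, where $z^*=a_++a_--z_*$.

\subsection{Increments of the interface}
Let $\Lambda=16/c_0=12\sqrt2$ and $D_\pm=\delta_\pm/\epsilon$. Define
\[
B=b+\Lambda(D_--D_+),\qquad\omega=1+D_++D_-,\qquad\mathcal L=\tfrac12\sigma^2\partial_z^2+B\,\partial_z .
\]
We consider solutions with constant boundary values $\pm1+s_\pm$, where $|s_\pm|\le\eta_4$. A point $z$ is \emph{safe} if $d_\pm(z)\ge\ell$ for each endpoint with $s_\pm\ne0$. If both endpoints are walls, every point is safe.

\begin{proposition}\label{step}
Let $u$ be such a solution on $[0,T]\times I$, with $u(0)$ deterministic and centred at a safe point $z$. There are an event $\mathcal G\in\mathcal F_T$ with negligible complement, and an $\mathcal F_T$-measurable random variable $h$ vanishing off $\mathcal G$, with the following properties. On $\mathcal G$, we have $\sup_{t\le T}\|u(t)-M_z\|\le V$ and $|h|\le V$, and $u(T)$ is centred at $z+h$. Moreover,
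\begin{equation}\label{moments}
|\E h-\epsilon TB(z)|+|\E h^2-\epsilon T\sigma^2|\le C\epsilon T^{2/3}\omega(z).
\end{equation}
\end{proposition}
\begin{proof}
We drop the subscript $z$ from $m,A,M,\varphi,\mathcal R$, and translate $p_t$ accordingly. Write $r=\eta_5$ and $d=\min d_\pm(z)$. We shall repeatedly use
\[
r=T^{0.05}\sqrt\epsilon,\qquad V=\epsilon^{0.48},\qquad\sqrt\delta\le\epsilon^{0.249},\qquad e^{-d}\le\epsilon^{0.17},\qquad|I|\le T .
\]
The function $v=u-M$ satisfies
\[
\partial_tv=-Av+\mathcal R+\mathcal N+\sqrt\epsilon\,g(u)\partial_tW,\qquad\mathcal N=-3(M^2-m^2)v-3Mv^2-v^3 .
\]
For $|v|\le1$ we have $|\mathcal N+3mv^2|\le C(e_z|v|+|v|^3)$. Let $\varsigma=T\wedge\inf\{t:\|v(t)\|\ge V\}$ and $H=g(u)\one_{[0,\varsigma]\times I}$. Put $Z=\sqrt\epsilon Z_H$, $\mathcal M=\int_0^T\!\int_IH\varphi\,dW$, and
\[
\mathcal G=\Big\{\sup_{[0,T]\times\R}|Z|\le\eta_1,\quad\sqrt\epsilon\,|\mathcal M|\le\sqrt T\eta_1\Big\}.
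\]
By the maximum principle outside $I$, the supremum of $|Z|$ is attained over $I$. So $\mathcal G^c$ is negligible, by \eqref{tail} and the exponential martingale inequality.

\emph{Step 1: stability.} Extend $v(0)$ to $\R$ by constants. For $t\le\varsigma$, define on $\R$
\begin{equation}\label{vhat}
\hat v(t)=e^{-tA}v(0)+\Gamma_H(t)+\int_0^te^{-(t-s)A}\one_I(\mathcal R+\mathcal N)\,ds,
\end{equation}
where, by Duhamel's formula,
\[
\Gamma_H(t):=\sqrt\epsilon\int_0^t\!\!\int_\R p_{t-s}(\cdot,y)H\,W(ds,dy)=Z(t)+\int_0^te^{-(t-s)A}(2-3m^2)Z\,ds .
\]
On $\mathcal G$, the functions $Z$, $\mathcal R$ and $\mathcal N$ are $O(\eta_4)$ up to time $\varsigma$. By \eqref{gap},
\begin{equation}\label{vdec}
\hat v(t)=y(t)m'+O(re^{-ct}+\eta_4),\qquad|y(t)|\le CTr,
\end{equation}
and we may take $c\le1/2$.

The difference $v-\hat v$ solves $(\partial_t+A)(v-\hat v)=0$ in $I$ and vanishes at $t=0$. At the endpoints it is $O(re^{-ct}+\eta_4)$, since $Tr\sqrt\delta\le\eta_4$. We have $Ae^{\pm x}=(1-3(1-m^2))e^{\pm x}$, and the factor on the right is at least $1/2$ outside a bounded neighbourhood of $z$. In that neighbourhood $m'\ge c$, while $(\partial_t+A)(tm')=m'$. The maximum principle thus gives
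\begin{equation}\label{bdry}
|v-\hat v|\le C(re^{-ct}+\eta_4)\sum_\pm e^{-|x-a_\pm|}+Crte^{-d}m'\qquad\text{on }I .
\end{equation}
Since $rTe^{-d}\le\eta_4$, the estimate \eqref{vdec} also holds for $v$. In particular $\|v\|\le CTr<V$, so $\varsigma=T$ on $\mathcal G$. Moreover, by \eqref{ez},
\[
\|u(T)-M_{z-y(T)}\|\le C(\eta_4+Tr\sqrt\delta+T^2r^2)\le C\eta_4 .
\]
By Lemma \ref{profile}, $F_{u(T)}$ has a zero $z+h$ with $|h|\le V$ and $\|u(T)-M_{z+h}\|\le C\eta_4\le r$. This defines $h$ on $\mathcal G$.

\emph{Step 2: expansion of $h$.} We work on $\mathcal G$. Integrating \eqref{Fprime}, with base point $z+h$, between $z$ and $z+h$ gives
\[
c_0h=-\langle v(T),\varphi\rangle+O(r|h|+\delta).
\]
Now test the equation for $v$ against $\varphi$, and recall that $\langle v(0),\varphi\rangle=0$. The boundary term is $O(Te^{-\ell})$ because $z$ is safe. By \eqref{ez} and \eqref{res},
\[
|\langle v,A\varphi\rangle|+|\langle\mathcal N,\varphi\rangle+3\langle mm',v^2\rangle|\le C(|I|\delta V+\sqrt\delta\,V^2+V^3).
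\]
The time integral of the right side is $O(\epsilon+\delta)$, and so is $T|I|\delta^{3/2}$. Hence
\begin{equation}\label{hexp}
c_0h=16T(\delta_--\delta_+)+3Q-\sqrt\epsilon\,\mathcal M+O(r|h|+\epsilon+\delta),\qquad Q=\int_0^T\langle mm',v^2\rangle\,dt .
\end{equation}
Since $|Q|+r|h|\le CTV^2=CT^5\epsilon$, it follows that
\begin{equation}\label{hpath}
h=T\Lambda(\delta_--\delta_+)+O(\sqrt T\eta_1+\delta).
\end{equation}
This gives $r|h|\le C(T^{0.56}\epsilon+\delta)$, so the error in \eqref{hexp} is $O(\epsilon T^{2/3}\omega)$.

It also shows that $z+h$ is interior. This is clear if $\delta\le\eta_4/2$. Otherwise one of $\delta_\pm$ is at least $\eta_4/4$ and the other is $O(\epsilon)$. Then \eqref{hpath} moves $z$ away from the nearer endpoint, and $\delta$ decreases.

\emph{Step 3: the mean.} Let $\Gamma$ be the Gaussian field obtained by replacing $H$ in $\Gamma_H$ by $g(m)$ on the whole line. For a field $\Phi$, write $|\Phi|_t^2=\E[\one_{\mathcal G}\langle m',\Phi(t)^2\rangle]$. By It\^o's isometry and \eqref{weight},
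\[
|\Gamma|_t^2\le C\epsilon(1+t),\qquad|\Gamma_H-\Gamma|_t^2\le C\epsilon T\big(V^2+\sqrt\delta+\PP(\mathcal G^c)\big)\le\epsilon^{1.2}.
\]
For the second bound we used that $|H-g(m)|\le C(V+\sqrt\delta)$ on $[0,\varsigma]\times I$, and that $\int_{I^c}m'\le C\sqrt\delta$.

We estimate the other terms in \eqref{vhat}. Since $\langle v(0),\varphi\rangle=0$, we have $|\int_\R v(0)m'|\le Cr\sqrt\delta$, and so $\|e^{-tA}v(0)\|\le Cr(e^{-ct}+\sqrt\delta)$. The last term of \eqref{vhat} is at most $CT(\delta+\sqrt\delta V+V^2)$. By \eqref{bdry}, $|v-\hat v|_t\le Cr(\delta^{1/4}+Te^{-d})$. Altogether,
\[
|v-\Gamma|_t\le C(re^{-ct}+T\delta+\epsilon^{0.6}).
\]
It follows that
\[
\int_0^T\E\big[\one_{\mathcal G}\,|\langle mm',v^2-\Gamma^2\rangle|\big]\,dt\le\int_0^T\big(2|\Gamma|_t|v-\Gamma|_t+|v-\Gamma|_t^2\big)\,dt\le C(r^2+\delta).
\]
In the term with $\Gamma^2$, removing $\one_{\mathcal G}$ and extending the integral from $I$ to $\R$ costs $O(\epsilon)$, because $\E\Gamma(t,x)^2\le C\epsilon T$ and $T^2\sqrt\delta\le1$. By Proposition \ref{sign},
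\[
\int_0^T\!\!\int_\R mm'\,\E\Gamma(t)^2\,dx\,dt=\epsilon\int_0^T\!\!\int_0^t\!\!\int_\R k_s(y-z)\,g(m_z(y))^2\,dy\,ds\,dt=\frac{c_0}3\,\epsilon Tb+O(\epsilon).
\]
Since $r^2=T^{0.1}\epsilon$ and $\E[\one_{\mathcal G}\mathcal M]=-\E[\one_{\mathcal G^c}\mathcal M]=O(\epsilon)$, taking expectations in \eqref{hexp} gives the first half of \eqref{moments}.

\emph{Step 4: the second moment.} By \eqref{hexp}, $c_0h+\sqrt\epsilon\,\mathcal M=O(T\delta+T^5\epsilon)$ on $\mathcal G$. Hence $|c_0^2h^2-\epsilon\mathcal M^2|\le\epsilon+\delta$ on $\mathcal G$. Finally,
\[
\E\mathcal M^2=\E\int_0^T\!\!\int_IH^2\varphi^2=T\big(c_0^2\sigma^2+O(V+\sqrt\delta)\big),\qquad\E[\one_{\mathcal G^c}\mathcal M^2]=O(\epsilon).
\]
This gives the second half of \eqref{moments}.
\end{proof}

\subsection{The occupation measure of the interface}
Suppose now that such a solution is defined for all $t\ge0$, with $u(0)$ centred at a point $z_0$, which may be random. Applying Proposition \ref{step} conditionally at the times $nT$, we define $z_{n+1}=z_n+h$. We say that $(z_n)$ \emph{follows} $u$ as long as the points $z_n$ are safe and the events $\mathcal G$ occur.

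Once this fails, we continue with steps $h=\epsilon TB(z_n)\pm\sigma\sqrt{\epsilon T}$, using independent fair signs. These steps also satisfy \eqref{moments} and \eqref{hpath}. We call the resulting sequence an \emph{interface chain}. It is defined for all $n$, it stays interior, and its steps are at most $V$.

For $\phi\in C^3(I)$, let $[\phi](z)=\sup_{|y-z|\le V}(|\phi'|+|\phi''|+|\phi'''|)(y)$. Write $\E_n$ for conditional expectation given the history up to time $nT$. Taylor's formula, \eqref{moments} and $|h|^3\le Vh^2$ give
\begin{equation}\label{gen}
\big|\E_n\phi(z_{n+1})-\phi(z_n)-\epsilon T\mathcal L\phi(z_n)\big|\le C\epsilon T^{2/3}\,\omega(z_n)\,[\phi](z_n).
\end{equation}

Let $\pi$ be the probability density on $I$ with $(\log\pi)'=2B/\sigma^2$, and let $\Pi$ be its distribution function. For $I=[-L,L]$, this is the measure \eqref{pi}. Put $x_\pm=a_\pm\mp(L_c-2)$. Since $D_+D_-\le C$, we have $D_+\le C$ on $[a_-,x_-]$ and $D_-\le C$ on $[x_+,a_+]$. We need three elementary facts.

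First, $\pi$ is log-concave. At its mode $B=0$, which forces $\omega\le C$, so $|B|\le C$ within distance $1$ of the mode. Hence $\pi\le C$. Second, $B\le C$ on $[x_--2,a_+]$, so that
\begin{equation}\label{logPi}
(\log\Pi)'\le C\qquad\text{on }[x_--1,a_+].
\end{equation}
Third, $|B|\le C$ on $[x_+-1,x_+]$, and $\pi(x_++y)\le C\pi(x_+)e^{-y}$ for $y\ge0$. Hence $\Pi(x_+)\ge c$, and then $\Pi(x_-)\ge e^{-C|I|}$ by \eqref{logPi}.

\begin{proposition}\label{stein}
Let $(z_n)$ be an interface chain, let $\bar\Pi(x)=N^{-1}\sum_{n<N}\PP(z_n\le x)$, and let $\theta=\epsilon^{1/1000}$.
\begin{itemize}
\item[(a)] If $N\ge\epsilon^{-4}$, then $\sup_x|\bar\Pi(x)-\Pi(x)|\le C\theta$.
\item[(b)] If $N\ge e^{\ell^2}$ and $|I|\ge2L_c$, then $|\bar\Pi(x)-\Pi(x)|\le C\theta\,\Pi(x)$ for all $x\ge x_-+1$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\bar\E$ for integration against $d\bar\Pi$. Averaging \eqref{gen} over $n<N$ gives
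\begin{equation}\label{avg}
|\bar\E\mathcal L\phi|\le CT^{-1/3}\,\bar\E\big(\omega[\phi]\big)+\frac{2\max|\phi|}{N\epsilon},
\end{equation}
where the maximum is taken over interior points.

We first control the neighbourhood of the endpoints. Take $\phi=\chi(x_--z)D_-^2$, where $\chi$ is smooth, vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Then $\mathcal L\phi\le(C-c\omega^3)\one_{z\le x_-}$ and $\omega[\phi]\le C\omega^3\one_{z\le x_-}$. Therefore
\begin{equation}\label{layer}
\bar\E(\omega^3\one_{z\le x_-})\le C\bar\Pi(x_-)+C\epsilon^{-3}/N .
\end{equation}
The symmetric bound holds at $a_+$, and $\omega\le C$ between $x_-$ and $x_+$. Thus $\bar\E\omega^3\le C$.

Given $x$, choose a nonincreasing $\psi\in C^1$ with $\psi=1$ on $(-\infty,x]$, $\psi=0$ on $[x+\theta,\infty)$ and $|\psi'|\le2/\theta$. Write $\pi\psi=\int\psi\pi$. The equation $\mathcal L\phi=\psi-\pi\psi$ is solved by
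\[
\phi(a_-)=0,\qquad\phi'(y)=\frac2{\sigma^2\pi(y)}\int_{a_-}^y(\psi-\pi\psi)\,\pi .
\]
The integral lies between $0$ and $\min\{\Pi(y),\pi\psi\}(1-\Pi(y))$. As $\pi$ is unimodal, $\Pi(1-\Pi)\le|I|\pi$. Hence
\[
|\phi'(y)|\le C|I|\min\{1,\pi\psi/\Pi(y)\}.
\]
The equation for $\phi$ and its derivative, together with $|B|+|B'|\le C\omega$, now give $[\phi]\le C|I|\theta^{-1}\omega^2$. By \eqref{avg},
\[
|\bar\E\psi-\pi\psi|\le CT^{-1/3}|I|\theta^{-1}+C|I|^2\epsilon^3\le C\theta .
\]
Since $\pi\le C$, this proves (a).

For (b), let $x\ge x_-$, and put
\[
\mathsf w(y)=\min\{1,\Pi(x)/\Pi(y)\},\qquad\Theta=\sup_{y\ge x_-}\bar\Pi(y)/\Pi(y)\in[1,\infty).
\]
By \eqref{logPi}, we have $\Pi(x)\le\pi\psi\le(1+C\theta)\Pi(x)$, and $\mathsf w$ varies by a bounded factor over unit distances. So $|\psi-\pi\psi|+\theta|\psi'|\le C\mathsf w$, and the argument above improves to $[\phi]\le C|I|\theta^{-1}\omega^2\mathsf w$.

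We claim that $\bar\E(\omega^3\mathsf w)\le C|I|\Theta\Pi(x)$. For the region $y\le x_-$, use \eqref{layer} and $\Pi(x)\ge e^{-C|I|}$. On $[x_-,x_+]$ we have $\omega\le C$, and each unit interval $[y,y+1]$ contributes at most $C\Theta\Pi(y+1)\mathsf w(y)\le C\Theta\Pi(x)$. For $y\ge x_+$, use $\mathsf w\le C\Pi(x)$ and $\bar\E\omega^3\le C$. This proves the claim.

Since $T^{-1/3}|I|^2\le\theta^2$ and $N\ge e^{\ell^2}$, \eqref{avg} gives $|\bar\E\psi-\pi\psi|\le C\theta\Theta\Pi(x)$. As $\bar\Pi(x)\le\bar\E\psi$, we obtain $\Theta\le1+C\theta\Theta$, and so $\Theta\le1+C\theta$. This is the upper bound in (b). The lower bound follows from $\bar\Pi(x+\theta)\ge\bar\E\psi\ge(1-C\theta)\Pi(x+\theta)$.
\end{proof}

\section{Sharp interface limit for invariant measures}
From now on, $u$ is a stationary solution of \eqref{ACE}, defined for all $t\in\R$, with law $\mu_{\epsilon,L}$ at each time.

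\subsection{Exponential estimates for the losing phase}
In this subsection we assume that $b>0$ and $2L>\ell^{3/2}$. We first show that the interface moves to the right at a speed of order $\epsilon$.

\begin{lemma}\label{speed}
Let $\vartheta=b/\sigma^2$, and let $(z_n)$ be an interface chain on an admissible interval. Conditionally on the history at time $0$,
\begin{align*}
\PP(z_n\le x)&\le e^{-c\epsilon Tn-\vartheta(z_0-x)}+C\epsilon^{-1}e^{-\vartheta(a_+-\ell-x)},\\
\PP(z_n\ge x)&\le C(n+1)\exp\big(C\epsilon Tn-x+\max\{z_0,a_-+\ell\}\big).
\end{align*}
\end{lemma}
\begin{proof}
Let $\phi=e^{-\vartheta z}$. Where $d_+\ge\ell$, we have $\mathcal L\phi=\vartheta(b/2-B)\phi\le-c\omega\phi$, which absorbs the error in \eqref{gen}. If $d_+(z_n)<\ell$, then $\phi(z_{n+1})\le Ce^{-\vartheta(a_+-\ell)}$. In both cases,
\[
\E_n\phi(z_{n+1})\le(1-c\epsilon T)\phi(z_n)+Ce^{-\vartheta(a_+-\ell)}.
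\]
For $\phi=e^z$, we have $\mathcal L\phi\le(C-c\omega)\phi$ where $d_-\ge\ell$. In the same way, $\E_n\phi(z_{n+1})\le(1+C\epsilon T)\phi(z_n)+Ce^{a_-+\ell}$. Both claims follow by iteration and Markov's inequality.
\end{proof}

A set is \emph{good at time $t$} if $u(t)\le-1+\eta_2$ on it. In the next two lemmas it is essential that the events depend only on the noise in a box.

\begin{lemma}\label{growth}
There are a constant $K\ge20$ and a time $t_*\in[c\ell/\epsilon,C\ell/\epsilon]$ with the following property. Suppose that $J=[x-(K+1)\ell,x+(K+1)\ell]\subset[-L,L]$. There is an event of probability at least $1-e^{-c\ell}$, determined by the noise in $[-\ell,t_*]\times J$, on which the following holds. If $[x-5\ell,x+5\ell]$ is good at time $0$, then $[x-15\ell,x+15\ell]$ is good at time $t_*$, and $u(t,x+\ell)<-1+4\eta_2$ for $0\le t\le t_*$.
\end{lemma}
\begin{proof}
Take $x=0$. Let $t_*=n_*T$ with $n_*=\lceil K_0\ell/(\epsilon T)\rceil$, where $K_0$ is chosen below. For $j\in\mathbb N$, let $\bar u_j$ be the solution on $[-\ell,t_*]\times J$ whose initial and boundary values equal $j$. By Lemma \ref{comp}, $\bar u_j$ increases with $j$, and $u\le\bar u_j$ for all large $j$. The bound in Lemma \ref{apriori} is uniform in $j$. So the event
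\[
E_1=\big\{\bar u_j\le1+\eta_2\text{ on }[0,t_*]\times[-K\ell,K\ell]\text{ for all }j\big\}
\]
has negligible complement. On $E_1$, the same bound holds for $u$.

Let $u^R$ be the solution on $I=[-\ell,K\ell]$ with boundary values $\pm1+4\eta_2$ and initial value $M_{4\ell}+2\eta_2(1+\rho_-+\rho_+)$. By Lemma \ref{profile}, this initial value is centred at a point $z_0=4\ell+O(\eta_2)$. In Lemma \ref{speed}, choose first $K_0$ and then $K$ large. With probability at least $1-e^{-c\ell}$, we then have
\[
3\ell\le z_n\le(K-1)\ell\quad(n\le n_*),\qquad z_{n_*-1}\ge17\ell,
\]
and the chain follows $u^R$ up to time $t_*$. In that case $-2\le u^R\le-4/5$ on $[0,t_*]\times[0,2\ell]$ and on $[t_*-T,t_*]\times[-\ell,16\ell]$. Applying Lemma \ref{relax}(b) on these two rectangles, we see that
\[
E_2=\big\{u^R(t,\ell)<-1+4\eta_2\text{ for }t\le t_*,\quad u^R(t_*)\le-1+\eta_2\text{ on }[0,15\ell]\big\}
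\]
has probability at least $1-e^{-c\ell}$. Define $u^L$ on $[-K\ell,\ell]$, and the event $E_3$, by reflection in space.

Suppose that $E_1\cap E_2\cap E_3$ holds and that $[-5\ell,5\ell]$ is good at time $0$. Then $u(0)\le u^R(0)$ and $u(0)\le u^L(0)$ on the respective intervals. Let $\tau$ be the first time at which $u(t,\ell)$ or $u(t,-\ell)$ reaches $-1+4\eta_2$. By Lemma \ref{comp}, $u\le u^R$ and $u\le u^L$ up to time $\tau\wedge t_*$. If $\tau\le t_*$, this contradicts $E_2$ or $E_3$ at time $\tau$. Hence $\tau>t_*$, and both conclusions follow.
\end{proof}

\begin{lemma}\label{seed}
There are a constant $K'$ and a time $t'\le C\ell/\epsilon$ with the following property. There is an event of probability at least $1-e^{-c\ell}$, determined by the noise in $[0,t']\times[-L,-L+K'\ell]$, on which $[-L,-L+(K+16)\ell]$ is good at time $t'$.
\end{lemma}
\begin{proof}
Fix a smooth $\chi\ge0$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Let $\bar u_j$ be the solution on $[-L,-L+K'\ell]$ with initial value $j$, right boundary value $j$, and left boundary value $-1+(j+1)\chi(t)$. As before, $\bar u_j$ increases with $j$ and dominates $u$ for large $j$. It therefore suffices to prove the required bound for each $\bar u_j$, with a probability estimate that is uniform in $j$.

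After time $1$, the left endpoint is a wall. Let $I=[-L,-L+(K'-1)\ell]$ and $t''=1+\ell+1/\epsilon$. By Lemmas \ref{apriori} and \ref{sweep}, off a negligible event, $|\bar u_j|\le1+\eta_2$ on $I$ from time $1+\ell$ onwards, and $\bar u_j(t'')\le M_{z_*}+\eta_3/2$. Then $\bar u_j$ stays below the solution on $I$ with boundary values $-1$ and $1+\eta_2$ that starts at time $t''$ from
\[
\max\{\bar u_j(t''),\,M_{z_*}+\eta_2\rho_+\}.
\]
By Lemma \ref{profile}, this function is centred at a point $z_*+O(\eta_3)$.

Put $n'=\lceil K_0'\ell/(\epsilon T)\rceil$ and $t'=t''+n'T$. In Lemma \ref{speed}, choose first $K_0'$ and then $K'$ large. With probability at least $1-e^{-c\ell}$, the chain follows this solution for $n'$ steps and $z_{n'-1}\ge-L+(K+18)\ell$. To conclude, apply Lemma \ref{relax}(b) on $[t'-T,t']\times[-L,-L+(K+17)\ell]$.
\end{proof}

We use the following form of the Peierls estimate \cite[Theorem 4.1]{Du}. Consider site percolation on $\mathbb N_0^2$ with the oriented steps $(0,1)$ and $(1,1)$. Suppose that the range of dependence is finite and that each site is closed with probability at most $p$. Then there is an infinite open path from the origin with probability at least $1-Cp^c$, where $C$ and $c$ depend only on the range.

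\begin{proposition}\label{select}
For every $x\in[-L,L-(K+1)\ell]$,
\[
\mu_{\epsilon,L}\big(|u+1|\le\eta_2\text{ on }[x-5\ell,x+5\ell]\cap[-L,L]\big)\ge1-e^{-c\ell}.
\]
\end{proposition}
\begin{proof}
The bound $u\ge-1-\eta_2$ follows from Lemma \ref{apriori}. If $x\le-L+(K+11)\ell$, the upper bound follows from Lemma \ref{seed}. Otherwise, put $x_i=x-10i\ell$, $J_i=[x_i-5\ell,x_i+5\ell]$ and $t_n=-nt_*$. Choose $i_0$ such that $(K+1)\ell\le x_{i_0}+L\le(K+11)\ell$.

For $i<i_0$, declare $(i,n)$ open if the events of Lemma \ref{growth} for the centres $x_i$ and $x_{i+1}$ occur on $[t_{n+1},t_n]$, and an independent coin with failure probability $e^{-\ell}$ succeeds. Declare $(i_0,n)$ open if the event of Lemma \ref{seed}, shifted so as to end at $t_n$, occurs. All sites with $i>i_0$ are open. The range of dependence is bounded uniformly in $\epsilon$ and $L$. Thus, with probability at least $1-e^{-c\ell}$, there is an infinite open path from the origin.

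Because of the coins, almost surely no such path remains in a column $i<i_0$ for ever. So the path reaches a site $(i_0,n)$, and $J_{i_0}$ is good at time $t_n$. If $(i,k)$ is open with $i<i_0$, and $J_i$ or $J_{i+1}$ is good at time $t_{k+1}$, then $J_i$ is good at time $t_k$. Retracing the path, we conclude that $J_0$ is good at time $0$.
\end{proof}

\subsection{Upper and lower solutions}
We distinguish two cases, and in each we fix an admissible interval $I$ and a number of steps $N$.
\begin{itemize}
\item[I.] $2L_c-2R\le2L\le\ell^{3/2}$, and $b$ is arbitrary. Let $I=[-L,L]$ and $N=\lceil e^{\ell^2}\rceil$.
\item[II.] $2L>\ell^{3/2}$ and $b>0$. Let $I=[L-\frac12\ell^{3/2},L]$ and $N=\lceil\epsilon^{-4}\rceil$.
\end{itemize}

\begin{proposition}\label{sandwich}
There are two interface chains $(z_n^\uparrow)$ and $(z_n^\downarrow)$ on $I$ such that, off an event of probability $p$,
\begin{equation}\label{sand}
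m_{z_n^\downarrow}-\epsilon^{1/5}\le u(nT)\le m_{z_n^\uparrow}+\epsilon^{1/5}\qquad\text{on }I,\text{ for all }n<N .
\end{equation}
In Case I, the exceptional event is negligible. In Case II, $p\le e^{-c\ell}$, and we may also require that $z_n^\uparrow\ge a_-+\ell$ for all $n<N$.
\end{proposition}
\begin{proof}
\emph{Case I.} By Lemmas \ref{apriori} and \ref{sweep}, off a negligible event,
\[
M_{z^*}-\eta_3/2\le u(0)\le M_{z_*}+\eta_3/2 .
\]
Let $u^\uparrow$ and $u^\downarrow$ solve \eqref{ACE} with initial values $\max\{u(0),M_{z_*}\}$ and $\min\{u(0),M_{z^*}\}$. By Lemma \ref{profile}, both initial values are centred. By Lemma \ref{comp}, $u^\downarrow\le u\le u^\uparrow$ at all later times. Both endpoints are walls, so off a negligible event the chains follow $u^\uparrow$ and $u^\downarrow$ for $N$ steps. Since $\eta_5+\|M_z-m_z\|\le\epsilon^{1/5}$ for interior $z$, we obtain \eqref{sand}. On the event that the bounds at time $0$ fail, we start the chains at any interior point and use the auxiliary steps throughout.

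\emph{Case II.} Apply Proposition \ref{select} and Lemma \ref{growth}, with centre $a_--\ell$, at each multiple of $t_*$ in $[0,NT]$. Together with Lemma \ref{apriori}, this shows that, with probability at least $1-e^{-c\ell}$,
\[
|u(t,a_-)+1|\le4\eta_2\qquad(0\le t\le NT).
\]
By Proposition \ref{select}, Lemma \ref{apriori}, and Lemma \ref{sweep} at the wall $a_+=L$, with the same bound on the probability,
\[
M_{z^*}-\eta_3/2\le u(0)\le M_{a_-+3\ell}+2\eta_2\qquad\text{on }I .
\]
Let $u^\uparrow$ and $u^\downarrow$ be the solutions on $I$ with a wall at $a_+$, with the values $-1+4\eta_2$ and $-1-4\eta_2$ at $a_-$, and with initial values
\[
\max\{u(0),M_{a_-+3\ell}+4\eta_2\rho_-\}\qquad\text{and}\qquad\min\{u(0),M_{z^*}-4\eta_2\rho_-\}.
\]
These are centred, and $u^\downarrow\le u\le u^\uparrow$ up to time $NT$. By the first bound of Lemma \ref{speed}, with probability at least $1-e^{-c\ell}$ both chains stay to the right of $a_-+\ell$ for $N$ steps. They are then safe, and we conclude as in Case I.
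\end{proof}

\subsection{The law of the interface}
We can now prove the main result. Recall that $X$ is the largest zero of $u$ if $b\ge0$, and the smallest if $b<0$.

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds, and let $\gamma=10^{-5}$. For every $R>0$ there is $\epsilon_0=\epsilon_0(g,R)>0$ such that the following statements hold for all $\epsilon\le\epsilon_0$ and all $L\ge L_c-R$. If $b=0$, we assume in addition that $L\le\epsilon^{-\gamma}$.
\begin{itemize}
\item[(i)] For every interval $J\subset[-L,L]$ of length at most $\exp(\epsilon^{-\gamma})$,
\[
\mu_{\epsilon,L}\Big(\sup_{x\in J}|u(x)-m(x-X)|>\epsilon^\gamma\Big)\le\epsilon^\gamma .
\]
\item[(ii)] With $\pi_{\epsilon,L}$ defined by \eqref{coef} and \eqref{pi},
\[
\sup_x\big|\mu_{\epsilon,L}(X\le x)-\pi_{\epsilon,L}([-L,x])\big|\le\epsilon^\gamma .
\]
\item[(iii)] If $L_c\le L\le\epsilon^{-\gamma}$ and $|x|\le L-L_c$, then
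\[
\Big|\frac{\mu_{\epsilon,L}(X\le x)}{\pi_{\epsilon,L}([-L,x])}-1\Big|+\Big|\frac{\mu_{\epsilon,L}(X\ge x)}{\pi_{\epsilon,L}([x,L])}-1\Big|\le\epsilon^\gamma .
\]
\end{itemize}
\end{theorem}
\begin{proof}
The map $u(x)\mapsto-u(-x)$ changes $b$ into $-b$, by Proposition \ref{sign}, and exchanges the largest and smallest zeros. So we may assume that we are in Case I or Case II.

Let $\mathsf k$ be uniform on $\{0,\dots,N-1\}$ and independent of everything else. By stationarity, $u(\mathsf kT)$ has law $\mu_{\epsilon,L}$. Write $z^\uparrow=z^\uparrow_{\mathsf k}$, $z^\downarrow=z^\downarrow_{\mathsf k}$ and $\varrho=2\epsilon^{1/5}$. When \eqref{sand} holds, $u(\mathsf kT)$ changes sign in $I$, and each of its zeros in $I$ lies in $[z^\uparrow-\varrho,z^\downarrow+\varrho]$. In particular,
\begin{equation}\label{order}
z^\uparrow-\varrho\le X\le z^\downarrow+\varrho .
\end{equation}
It follows that
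\begin{equation}\label{cdf}
\PP(z^\downarrow\le x-\varrho)-p\ \le\ \mu_{\epsilon,L}(X\le x)\ \le\ \PP(z^\uparrow\le x+\varrho)+p .
\end{equation}

By Proposition \ref{stein}(a) and $\pi\le C$, both sides of \eqref{cdf} are within $C\theta$ of $\Pi(x)$, where $\theta=\epsilon^{1/1000}$. In Case I, this proves (ii). In Case II, the densities $\pi$ and $\pi_{\epsilon,L}$ are proportional on $[a_-+\ell,L]$ up to a factor $1+O(e^{-\ell})$. Both are at most $Ce^{2b(z-L+L_c)/\sigma^2}$, so both give mass at most $e^{-c\ell}$ to the left of $a_-+\ell$. Hence (ii) holds in this case too.

Under the hypotheses of (iii) we are in Case I. The bound for the lower tail follows from \eqref{cdf}, Proposition \ref{stein}(b) and \eqref{logPi}, because $p\le e^{-\ell^2}\le\theta\,\Pi(x)$. This argument applies to any zero and to either sign of $b$. The bound for the upper tail therefore follows by symmetry.

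It remains to prove (i). By Proposition \ref{stein}(a), $|\E z^\downarrow-\E z^\uparrow|\le C|I|\theta$. By \eqref{order}, $\E(z^\uparrow-z^\downarrow)_+\le2\varrho+|I|p$. Hence
\[
\E|z^\downarrow-z^\uparrow|=\E(z^\downarrow-z^\uparrow)+2\E(z^\uparrow-z^\downarrow)_+\le\epsilon^{9\kappa}.
\]
So $|z^\downarrow-z^\uparrow|\le\epsilon^{4\kappa}$ with probability at least $1-\epsilon^{5\kappa}$. Together with \eqref{sand} and \eqref{order}, this gives $|u-m(\cdot-X)|\le2\epsilon^{4\kappa}$ on $I$, and completes Case I.

In Case II, we also have $X\ge a_-+\ell-1$, so $|m(\cdot-X)+1|\le e^{-\ell}$ to the left of $I$. By Proposition \ref{select} and a union bound, $|u+1|\le\eta_2$ on $J\setminus I$, except with probability at most $C\exp(\epsilon^{-\gamma}-c\epsilon^{-2\gamma})$. This proves (i).
\end{proof}

The different regimes can be read off from \eqref{pi}. We state them for $b\ge0$; the case $b<0$ is symmetric.

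\begin{corollary}
Suppose that Assumption \ref{ass} holds and $b\ge0$. Let $\epsilon\to0$ and $L=L(\epsilon)$, and consider $u$ and $X$ under $\mu_{\epsilon,L}$.
\begin{itemize}
\item[(a)] If $L-L_c\to\lambda\in\R$, then $X$ converges in law to the distribution with density proportional to
\[
\exp\Big\{\frac{2b}{\sigma^2}z-\frac{24}{\sigma^2}e^{-2\sqrt2\lambda}\cosh(2\sqrt2z)\Big\}.
\]
\item[(b)] If $b>0$ and $L-L_c\to\infty$ at any rate, then $12\sigma^{-2}\epsilon^{-1}e^{-2\sqrt2(L-X)}$ converges in law to the Gamma distribution with shape $b/(\sqrt2\sigma^2)$ and scale $1$. Moreover, $u\to-1$ in probability, uniformly on compact sets.
\item[(c)] If $b=0$, $L-L_c\to\infty$ and $L\le\epsilon^{-\gamma}$, then $X/(L-L_c)$ converges in law to the uniform distribution on $[-1,1]$.
\item[(d)] If $b>0$, $L/L_c\to\infty$ and $L\le\epsilon^{-\gamma}$, then $X/L$ satisfies an LDP on $[-1,1]$ with speed $L$ and rate function $y\mapsto2b(1-y)/\sigma^2$.
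\end{itemize}
\end{corollary}
\begin{proof}
Parts (a) and (c) follow from Theorem \ref{main}(ii) and dominated convergence in \eqref{pi}. For (b), put $s=12\sigma^{-2}\epsilon^{-1}e^{-2\sqrt2(L-z)}$ and $\alpha=b/(\sqrt2\sigma^2)$. In this variable, $\pi_{\epsilon,L}$ has density proportional to
\[
s^{\alpha-1}\exp\big(-s-144\,\sigma^{-4}e^{-4\sqrt2(L-L_c)}/s\big)
\]
on an interval that exhausts $(0,\infty)$. This gives the Gamma limit. In particular $X\to\infty$ in probability, and the last claim of (b) follows from Theorem \ref{main}(i). For (d), Theorem \ref{main}(iii) gives
\[
\frac1L\log\mu_{\epsilon,L}(X\le yL)\to-\frac{2b}{\sigma^2}(1-y)\qquad(-1<y<1).
\]
The limit is continuous and strictly increasing in $y$, and it tends to $0$ as $y\to1$. This implies the LDP.
\end{proof}

\end{document}
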